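\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[H\"older continuous solutions to mean-field games]{Existence of H\"older continuous solutions to first-order stationary mean-field games with Dirichlet conditions}
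\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the first-order stationary mean-field games with Dirichlet conditions for which Ferreira, Gomes, and Tada constructed weak solutions in the sense of Minty. Under their hypotheses, we obtain a solution of the partial differential equations themselves. Next, we assume that the Hamiltonian has a positive definite Hessian and derivatives of natural growth, and that the coupling has a positive derivative. In every dimension, we prove that there is a unique solution whose density is continuous up to the boundary and whose value function is a Lipschitz viscosity solution. Every weak solution has this density. For power-like couplings, the density is H\"older continuous up to the boundary, although it may vanish. Examples show that the density need not be Lipschitz and that, under the original hypotheses alone, it may be unbounded.
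\end{abstract}

\maketitle

\section{Introduction}

The theory of mean-field games (MFGs), founded by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}, describes Nash equilibria among a continuum of small players. This paper concerns the following model, studied by Ferreira, Gomes, and Tada in \cite{FGT}.

\begin{problem}\label{OP}
Let $\Omega\subset\Rr^d$ be a bounded open set with smooth boundary, and let $\gamma>1$. The data are $V,\phi,h\in C^\infty(\overline\Omega)$ with $\phi\geq0$, $H\in C^\infty(\overline\Omega\times\Rr^d)$, and a nondecreasing function $g\in C([0,\infty))\cap C^\infty((0,\infty))$. Find $m\geq0$ and $u$ such that
\begin{equation}\label{MFG}
\begin{cases}
u+H(x,Du)+V(x)=g(m)&\text{in }\Omega,\\
m-\div\big(mD_pH(x,Du)\big)=\phi&\text{in }\Omega,\\
u=h&\text{on }\partial\Omega.
\end{cases}
\end{equation}
\end{problem}

The unknowns are the density of the players, $m$, and their value function, $u$. Players appear at rate $\phi$, travel with velocity $-D_pH(x,Du)$, pay $g(m)-V$ per unit time on top of their cost of motion, and pay $h$ on exit. The normalization $\int_\Omega\phi\dx=1$ of \cite{FGT} will not be needed.

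The main difficulty is the vacuum, $\{m=0\}$. Solving the first equation for $m$ turns the second into a quasilinear equation for $u$. That equation is elliptic where $m>0$, but has no ellipticity at all when $Du$ lies in the convex set $\{p: u+H(x,p)+V\leq g(0)\}$. The resulting singularities are real. For $d=1$, $H=p^2/2$, $g(m)=m$, and $\phi=1$, there is a solution with $m\asymp|x|^{2/3}$ and another in which $u$ has a corner (Example~\ref{ex1}). Thus, a H\"older density and a Lipschitz value function are the most one can expect.

The main theorem of \cite{FGT}, which follows the periodic theory in \cite{FG}, gives a pair in $L^1(\Omega)\times W^{1,\gamma}(\Omega)$ that solves a variational inequality of Minty type. For couplings of power growth, solutions of the equations themselves were later found on the torus in \cite{FGU} and with mixed boundary conditions in \cite{AAG,AG}. Their densities lie in a Lebesgue space. The value function of such solutions is locally H\"older continuous \cite{ADGU}. Weak--strong uniqueness is studied in \cite{FGV}. For time-dependent games, weak solutions and their Sobolev regularity are treated in \cite{CG,GM,GU}. The elliptic reformulation, due to Lions \cite{Lions}, gives smooth solutions when $g(0^+)=-\infty$ and, in some degenerate cases, Lipschitz value functions \cite{Mu1,Por}; see also \cite{Ev}. H\"older continuity of the density in the presence of vacuum was proved for time-dependent games in one space dimension \cite{CMP,Mu2}.

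Equations that degenerate on a convex set of gradients also arise in congested traffic. There, continuous functions of $Du$ that vanish on the degenerate set are known to be continuous in the interior \cite{SV,CF,BDGP,St}. These works do not give a H\"older modulus across the edge of the degenerate set. To our knowledge, even the continuity of the density in Problem~\ref{OP} was not known for $d\geq2$.

We use three notions of solution.

\begin{definition}\label{def}
Let $(m,u)\in L^1(\Omega)\times W^{1,\gamma}(\Omega)$ with $m\geq0$ and $u=h$ on $\partial\Omega$.
\begin{enumerate}
\item[(D1)] The pair is a \emph{weak solution} if
\[
\int_\Omega\Big[\big(g(\eta)-v-H(x,Dv)-V\big)(\eta-m)+(\eta-\phi)(v-u)+\eta D_pH(x,Dv)\cdot(Dv-Du)\Big]\dx\geq0
\]
for every $0\leq\eta\in L^\infty(\Omega)$ and every Lipschitz function $v$ equal to $h$ on $\partial\Omega$.
\item[(D2)] It is a \emph{strong solution} if $u+H(x,Du)+V\leq g(m)$ a.e., with equality a.e.\ in $\{m>0\}$, if $mD_pH(x,Du)\in L^1(\Omega)$, and if the transport equation holds in the sense of distributions.
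\item[(D3)] It is a \emph{viscosity solution} if it is a strong solution, $m,u\in C(\overline\Omega)$, and $u$ solves the first equation of \eqref{MFG} in the viscosity sense in all of $\Omega$.
\end{enumerate}
\end{definition}

Notion (D2) is taken from \cite{FGU}. Notion (D1) is that of \cite{FGT}, where the test pairs lie in $H^{2k}\times(h+H_0^{2k})$ with $2k>d/2+2$. The two test classes are equivalent, because every triple $(\eta,v,Dv)$ in (D1) is a bounded a.e.\ limit of triples with $0\leq\eta\in C^\infty(\overline\Omega)$ and $v\in h+C_c^\infty(\Omega)$.

Our assumptions are listed in Section~\ref{Ass}. Assumption~\ref{A1} follows from the hypotheses of \cite{FGT}, so the first result strengthens their main theorem at no cost.

\begin{theorem}\label{T1}
Under Assumption~\ref{A1}, Problem~\ref{OP} has a pair $(m,u)$ that is both a weak and a strong solution. If Assumption~\ref{A2} also holds, the pair can be chosen in $L^\infty(\Omega)\times W^{1,\infty}(\Omega)$.
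\end{theorem}

The next theorem is our main result. It applies, for instance, to the model data of \cite{FGT},
\begin{equation}\label{model}
H(x,p)=a(x)(1+|p|^2)^{\gamma/2}+b(x)\cdot p,\qquad g(m)=m^\theta,
\end{equation}
with smooth $a>0$ and $b$, for all $d\geq1$, $\gamma>1$, and $\theta>0$.

\begin{theorem}\label{T2}
Under Assumptions~\ref{A1}--\ref{A3}, Problem~\ref{OP} has exactly one viscosity solution $(m,u)$. Moreover:
\begin{enumerate}
\item[(i)] $u$ is Lipschitz in $\overline\Omega$, and $m$ and $u$ are $C^\infty$ in $\{x\in\overline\Omega:m(x)>0\}$;
\item[(ii)] every weak solution $(\tilde m,\tilde u)$ is a strong solution, with $\tilde m=m$, $\tilde u$ Lipschitz, $\tilde u\leq u$, and $\tilde u=u$ in $\{m>0\}$;
\item[(iii)] if Assumption~\ref{A4} also holds, then $m\in C^{0,\alpha}(\overline\Omega)$ for some $\alpha>0$.
\end{enumerate}
\end{theorem}

Neither theorem restricts the rate at which $g$ grows, and neither requires convexity of $\Omega$, positivity of $\phi$, or any compatibility condition on $h$. Assumption~\ref{A2} cannot be omitted: under the hypotheses of \cite{FGT} alone, there may be no strong solution with bounded density (Example~\ref{ex2}). We do not identify the best exponent $\alpha$.

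Both theorems are proved through the following regularized problem, with $G=g+\frac1n\log$.

\begin{problem}\label{RP}
Let $G\in C^\infty((0,\infty))$ satisfy $G'>0$ and map $(0,\infty)$ onto $\Rr$. Find $m,u\in C^\infty(\overline\Omega)$, with $m>0$ in $\overline\Omega$, that solve \eqref{MFG} with $G$ in place of $g$.
\end{problem}

\begin{theorem}\label{T3}
If $H$ satisfies Assumptions~\ref{A1} and~\ref{A2}, then Problem~\ref{RP} has a unique solution. It satisfies $\|u\|_{C^1(\overline\Omega)}\leq L$, where $L$ depends on $G$ only through an upper bound for $G(1)$.
\end{theorem}

In Section~\ref{S3}, we prove the gradient bound by the doubling method of Ishii and Lions \cite{IL}, with a distance adapted to $H$. In Section~\ref{S4}, we prove an alternative for an auxiliary problem: either a directional derivative drops below its upper bound, or the whole gradient is localized. The idea of combining such an alternative with Savin's small perturbation method \cite{Sav} comes from Colombo and Figalli \cite{CF}. Our version holds up to the boundary and uses no information on the equation at large gradients.

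The main step is in Section~\ref{S5}. Where $g(m)-g(0)\approx\delta$, the equation may diffuse $1/\delta$ times faster along the velocity than across it. Estimates on balls therefore deteriorate as $\delta\to0$. We instead control each directional derivative on its own thin tube, an anisotropic form of intrinsic scaling \cite{DiB}. The shape of the tube matches both the ellipticity of the equation and the curvature of the level sets of $H$, so the alternative applies with constants independent of $\delta$. The three theorems are proved in Sections~\ref{S6}--\ref{S8}, and the examples are in Section~\ref{S9}.

\section{Assumptions}\label{Ass}

We write $\langle p\rangle=(1+|p|^2)^{1/2}$. The assumptions are unaffected by replacing $H$ with $H+V$, so \emph{we take $V=0$ from now on}.

\begin{hyp}\label{A1}
The function $H(x,\cdot)$ is convex, $C^{-1}|p|^\gamma-C\leq H(x,p)\leq C\langle p\rangle^\gamma$ for some $C>0$, and $g(m)\to\infty$ as $m\to\infty$.
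\end{hyp}

\begin{remark}
The growth bounds follow from Assumptions~2 and~3 of \cite{FGT}. Their Assumption~4, applied to constants, gives $g\to\infty$. Their Assumption~7 gives convexity: take $\eta_1=\eta_2$ with small support, and $v_1,v_2$ affine on that support.
\end{remark}

The second assumption makes the convexity quantitative and controls the dependence on $x$.

\begin{hyp}\label{A2}
There is $C>0$ such that $D^2_{pp}H\geq C^{-1}\langle p\rangle^{\gamma-2}I$ and $|D_x^iD_p^jH|\leq C\langle p\rangle^{\gamma-j}$ for $i+j\leq3$.
\end{hyp}

The last two assumptions concern $g$.

\begin{hyp}\label{A3}
We have $g'>0$ in $(0,\infty)$.
\end{hyp}

\begin{hyp}\label{A4}
There is $C>0$ such that, for $0<m\leq1$,
\[
C^{-1}mg'(m)\leq g(m)-g(0)\leq Cmg'(m),\qquad m|g''(m)|\leq Cg'(m).
\]
\end{hyp}

Besides $m^\theta$, Assumption~\ref{A4} holds for every $g\in C^\infty([0,\infty))$ that satisfies Assumption~\ref{A3} and has a nonzero derivative of some order at $0$.

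We record some consequences of Assumption~\ref{A1}. Convexity gives $(1-t)(D_pH\cdot p-H)\geq tH(x,p)-H(x,tp)$ for $t\in(0,1)$. Taking $t$ small, and using the usual gradient bound for convex functions, we get
\begin{equation}\label{growth}
|D_pH|\leq C\langle p\rangle^{\gamma-1},\qquad \min\{D_pH\cdot p-H,\ D_pH\cdot p\}\geq C^{-1}|p|^\gamma-C.
\end{equation}
Convexity also gives, for $\eta,m\geq0$ and $p,q\in\Rr^d$,
\begin{equation}\label{mono}
\big(H(x,q)-H(x,p)\big)(\eta-m)+\big(\eta D_pH(x,p)-mD_pH(x,q)\big)\cdot(p-q)\geq0.
\end{equation}
Let $(m_i,u_i)$, $i=1,2$, be strong solutions for the Hamiltonians $H+f_i(x)$. Suppose that both transport equations can be tested with $u_1-u_2$, as is the case when the $m_i$ and $Du_i$ are bounded. Integrating \eqref{mono} then yields the inequality of Lasry and Lions \cite{LL},
\begin{equation}\label{LLineq}
\int_\Omega\big(g(m_1)-g(m_2)\big)(m_1-m_2)\dx\leq\int_\Omega(f_1-f_2)(m_1-m_2)\dx.
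\end{equation}

\section{Properties of classical solutions}\label{S3}

Consider Problem~\ref{RP}, and set
\[
\beta=G^{-1},\qquad \kappa=\beta'/\beta>0,\qquad w=u+H(x,Du),\qquad b=D_pH(x,Du).
\]
Then $m=\beta(w)$. After division by $m$, the problem becomes the case $\theta=1$ of
\begin{equation}\label{ell}
\tr(aD^2u)+\theta f=0\ \text{ in }\Omega,\qquad u=\theta h\ \text{ on }\partial\Omega,
\end{equation}
where
\[
a=D^2_{pp}H+\kappa(w)\,b\otimes b,\qquad f=\tr D^2_{xp}H-1+\frac{\phi}{\beta(w)}+\kappa(w)\,b\cdot(Du+D_xH).
\]
In this section, $c$ and $C$ denote positive constants that depend only on $\Omega$, $\gamma$, $h$, $\phi$, the constants in Assumptions~\ref{A1} and~\ref{A2}, and an upper bound for $G(1)$.

\begin{proposition}\label{lip}
Let $H$ satisfy Assumptions~\ref{A1} and~\ref{A2}. If $u\in C^2(\overline\Omega)$ solves \eqref{ell} for some $\theta\in[0,1]$, then $\|u\|_{C^1(\overline\Omega)}\leq C$.
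\end{proposition}

\begin{proof}
\emph{Step 1: eliminating $\kappa$.} Where $|Du|\geq1$, define
\[
S_1=|Du|^{1-\gamma}\tr(D^2_{pp}H\,D^2u),\qquad S_2=|Du|^{1-2\gamma}\,D^2u\,b\cdot b.
\]
There, $|\tr D^2_{xp}H|+1+\phi\leq C_0|Du|^{\gamma-1}$ and $|b\cdot(Du+D_xH)|\leq C_0|Du|^{2\gamma-1}$ for some constant $C_0$. Since $\kappa>0$ and $\phi\geq0$, equation \eqref{ell} implies
\begin{equation}\label{star}
\min\{S_1,S_2\}\leq C_0,\qquad\text{and}\qquad \max\{S_1,S_2\}\geq-C_0\ \text{ if } w\geq G(1).
\end{equation}
Only \eqref{star} is used below.

\emph{Step 2: the boundary.} Let $B_\varrho(y_0)$ be an exterior ball at $x_0\in\partial\Omega$, with $\varrho$ independent of $x_0$. Put $s=|x-y_0|-\varrho$, $\varphi=K(1-e^{-\lambda s})$, and $k=K\lambda e^{-\lambda s}$. Suppose that $u-\theta h-\varphi$ has a positive maximum. It is attained in $\Omega$, and at that point, if $k\geq1$,
\[
Du=\theta Dh+kDs,\qquad D^2u\leq CkI-\lambda k\,Ds\otimes Ds.
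\]
If $k$ is large, then $|Du|\asymp k$, $w\geq G(1)$, and $b\cdot Ds\geq ck^{\gamma-1}$ by \eqref{growth}. Hence $S_1,S_2\leq C-c\lambda$. Choosing first $\lambda$ and then $K$ large, we contradict \eqref{star}. Thus $u-\theta h\leq\varphi$. In the same way, the first inequality in \eqref{star} gives $u-\theta h\geq-\varphi$. Consequently,
\begin{equation}\label{bdry}
|u|\leq C,\qquad |u(x)-u(x_0)|\leq C|x-x_0|\quad\text{for } x\in\overline\Omega,\ x_0\in\partial\Omega.
\end{equation}

\emph{Step 3: the interior.} For large $L$, set $U=u/L$ and $\tilde H(x,q)=L^{-\gamma}H(x,Lq)$. The level sets $\{\tilde H(y,\cdot)=1\}$ lie in a fixed annulus $c\leq|q|\leq C$. On a slightly larger annulus, $\tilde H$ is bounded in $C^3$, $D^2_{qq}\tilde H\geq cI$, and $D_q\tilde H\cdot q\geq c$, uniformly in $L$.

Let $\sigma(y,\cdot)$ be the support function of $\{\tilde H(y,\cdot)\leq1\}$. For $z\neq0$, $q(y,z):=D_z\sigma(y,z)$ is the point of the level set at which $D_q\tilde H$ is a positive multiple of $z$. By the implicit function theorem and homogeneity,
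\[
\sigma=q\cdot z\geq c|z|,\qquad D^2_{zz}\sigma\,z=0,\qquad |D_y^iD_z^j\sigma|\leq C|z|^{1-j}\quad(i+j\leq2).
\]
Let $\omega(s)=s-s^{3/2}$. We claim that, for $L$ large,
\[
U(x)-U(y)-\omega\big(\sigma(y,x-y)\big)\leq0\quad\text{whenever } x,y\in\overline\Omega\text{ and }\sigma(y,x-y)\leq1/9.
\]
This gives $|Du|\leq CL$ and completes the proof.

Suppose that there is a positive maximum at $(x,y)$, and let $z=x-y$, $r=|z|$, and $q=q(y,z)$. By \eqref{bdry}, $0<r\leq C/L$ and $x,y\in\Omega$. The first-order conditions give
\[
DU(x)=q+O(r^{1/2}),\qquad DU(y)=DU(x)+O(r).
\]
Let $X=D^2U(x)$ and $Y=D^2U(y)$. For bounded vectors $\xi,\eta$, let $\Delta=\xi-\eta$, and let $\Delta^\perp$ be the part of $\Delta$ orthogonal to $z$. The second-order condition in the direction $(\xi,\eta)$ gives
\begin{equation}\label{second}
X\xi\cdot\xi-Y\eta\cdot\eta\leq-cr^{-1/2}(q\cdot\Delta)^2+Cr^{-1}|\Delta^\perp|^2+C.
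\end{equation}
Write $b_x,A_x$ for $D_q\tilde H,D^2_{qq}\tilde H$ at $(x,DU(x))$, and define $b_y,A_y$ likewise. At $x$, we have $S_1=|DU|^{1-\gamma}\tr(A_xX)$ and $S_2=|DU|^{1-2\gamma}Xb_x\cdot b_x$, and similarly at $y$. Also, $w\geq G(1)$ at both points.

Both $b_x$ and $b_y$ are within $O(r^{1/2})$ of $D_q\tilde H(y,q)$, which is parallel to $z$. Hence \eqref{second}, with $(\xi,\eta)=(b_x,0)$ and then $(0,b_y)$, gives
\[
Xb_x\cdot b_x\leq C-cr^{-1/2},\qquad Yb_y\cdot b_y\geq cr^{-1/2}-C.
\]
For $L$ large, \eqref{star} then forces $\tr(A_xX)\geq-C$ and $\tr(A_yY)\leq C$.

Next, note that $|A_x^{1/2}-A_y^{1/2}|\leq Cr$. Take an orthonormal basis $(f_i)$ with $A_x^{1/2}f_1$ parallel to $z$. Apply \eqref{second} to $(A_x^{1/2}f_1,-A_y^{1/2}f_1)$ and to $(A_x^{1/2}f_i,A_y^{1/2}f_i)$ for $i\geq2$, and sum. We obtain $\tr(A_xX)-\tr(A_yY)\leq C-cr^{-1/2}$, a contradiction for $L$ large.
\end{proof}

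\section{An auxiliary elliptic problem}\label{S4}

Fix $\Lambda\geq1$ and a unit vector $e$. Let $\Pi$ be either $\Rr^d$ or an open half-space with inner unit normal $\nu$ and $0\in\overline\Pi$, and put $Q_r=B_r\cap\Pi$. In this section, $\xi$ always denotes a vector with $\xi\perp e$ and $|\xi|\leq1$. Unless we say otherwise, constants depend only on $d$ and $\Lambda$.

\begin{definition}
A function $U\in C^2(\overline{Q_1})$ is \emph{$\epsilon$-admissible} if:
\begin{enumerate}
\item[(E1)] $U$ is affine on $\partial\Pi\cap B_1$;
\item[(E2)] $DU\cdot(e+\xi)\leq\Lambda|\xi|^2$ in $Q_1$ for all $\xi$;
\item[(E3)] $|\tr(A(z,DU)D^2U)|\leq\epsilon$ at the points where $|DU|\leq1$, for some symmetric matrix field $A$ on $\overline{Q_1}\times\Rr^d$ with $\Lambda^{-1}I\leq A\leq\Lambda I$ and
\[
|A(z,q)-A(z',q')|\leq\epsilon|z-z'|+\Lambda|q-q'|.
\]
\end{enumerate}
\end{definition}

Admissibility is preserved, with $\Pi$ transformed accordingly, by adding constants, by $U\mapsto-U(-\,\cdot)$, and by $U\mapsto U(z_0+r\,\cdot)/r$ when $z_0\in\overline\Pi$ and $B_r(z_0)\subset B_1$. From (E2), we get $\partial_eU\leq0$ and
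\begin{equation}\label{cone}
U(x)-U(y)\leq\Lambda t|\xi|^2\quad\text{if } x,y\in\overline{Q_1},\ x-y=t(e+\xi),\ t\geq0.
\end{equation}
Taking $|\xi|=\sqrt\theta$ in (E2), we also see that, for $0<\theta\leq1$,
\begin{equation}\label{cap}
\partial_eU(z)\geq-\theta\quad\Longrightarrow\quad|DU(z)|\leq(2+\Lambda)\sqrt\theta.
\end{equation}

\begin{proposition}\label{alt}
There is $\rho\in(0,1/2)$ such that every $\rho$-admissible function $U$ satisfies
\[
\text{either}\quad|DU|\leq1/2\ \text{ in }Q_\rho\qquad\text{or}\qquad\partial_eU\leq-\rho\ \text{ in }Q_\rho.
\]
\end{proposition}

The proof needs two lemmas. The first is a small perturbation result in the spirit of \cite{Sav}. We use the following weak Harnack inequality \cite[Theorem~4.8]{CC}. Let $\mathcal M^-(X)=\min\{\tr(AX):\Lambda^{-1}I\leq A\leq\Lambda I\}$. There are $p_0,C>0$ such that every continuous $v\geq0$ with $\mathcal M^-(D^2v)\leq\epsilon$ in $B_{3/4}$ in the viscosity sense satisfies $\|v\|_{L^{p_0}(B_{1/4})}\leq C(\inf_{B_{1/4}}v+\epsilon)$.

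\begin{lemma}\label{flat}
There are $c,C>0$ with the following property. Let $U$ be $\vartheta$-admissible, with $|U|\leq\vartheta\leq c$ in $Q_1$. If $B_1\subset\Pi$ or $0\in\partial\Pi$, then $|DU|\leq C\vartheta$ in $Q_{1/8}$.
\end{lemma}

\begin{proof}
Let $\mathcal S(\epsilon)$ be the class of $W\in C^2(\overline{B_1})$ that satisfy $DW\cdot(e+\xi)\leq\Lambda+1$ for all $\xi$, and satisfy the inequality in (E3) where $|DW|\leq1/2$. This class is stable under adding constants and under the rescalings above. If $U$ is $\epsilon$-admissible, $B_r(z_0)\subset Q_1$, and $\ell$ is affine with $|D\ell|\leq1/2$, then $(U-\ell)(z_0+r\,\cdot)/r\in\mathcal S(r\epsilon)$.

\emph{Step 1. There is $c_0>0$ such that $W\in\mathcal S(c_0\vartheta)$ and $\osc_{B_1}W\leq\vartheta\leq c_0$ imply $\osc_{B_{1/8}}W\leq(1-c_0)\vartheta$.}

Normalize so that $0\leq W\leq\vartheta$. If the conclusion fails, then $W$ and $\vartheta-W$ both take values below $c_0\vartheta$ in $B_{1/8}$. Let
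\[
v(x)=\min_{y\in\overline{B_1}}\big\{W(y)+\tfrac12|x-y|\big\}.
\]
The minimum is attained within distance $2\vartheta$ of $x$. If a test function touches $v$ from below at $x\in B_{3/4}$, its gradient there has length at most $1/2$, and a translate of it touches $W$ from below at the minimizer. Hence $\mathcal M^-(D^2v)\leq c_0\vartheta$. By the weak Harnack inequality, $v\leq s:=Cc_0\vartheta$ on a set $E^-\subset B_{1/4}$ with $|E^-|\geq\frac9{10}|B_{1/4}|$. Each point of $E^-$ is within $2s$ of a point where $W\leq s$. The same argument for $\vartheta-W$ gives a set $E^+$ of the same size, each point of which is within $2s$ of a point where $W\geq\vartheta-s$.

For small $s$, the sets $E^-+8se$ and $E^+$ intersect. Thus there are points $y^\pm$ with $W(y^+)-W(y^-)\geq\vartheta-2s$ and $|y^+-y^--8se|\leq4s$. Then $y^+-y^-=t(e+\xi)$ with $0<t\leq12s$, and so $\vartheta-2s\leq12(\Lambda+1)s$. This is false for small $c_0$.

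\emph{Step 2. There are $\mu\in(0,1/2)$ and $c_1,C>0$ such that, if $W\in\mathcal S(c_1\vartheta)$ and $|W|\leq\vartheta\leq c_1$, then $|W-\ell|\leq\mu^{3/2}\vartheta$ in $B_\mu$ for some affine $\ell$ with $|D\ell|\leq C\vartheta$.}

Consider $W_n\in\mathcal S(\epsilon_n)$ with $|W_n|\leq\vartheta_n\to0$ and $\epsilon_n/\vartheta_n\to0$. Around any point, Step~1 can be iterated any fixed number of times once $n$ is large. Hence a subsequence of $W_n/\vartheta_n$ converges locally uniformly to some $W_\infty$ with $|W_\infty|\leq1$. We may assume that $A_n(0,0)\to A_\infty$. At points where a fixed test function, shifted by a constant, touches $W_n/\vartheta_n$, we have $DW_n=O(\vartheta_n)$. It follows that $\tr(A_\infty D^2W_\infty)=0$ in the viscosity sense. Therefore, $W_\infty$ is within $C\mu^2$ of its tangent plane at $0$ in $B_\mu$, and $|DW_\infty(0)|\leq C$. Choosing $\mu$ with $2C\mu^2\leq\mu^{3/2}$, we obtain the claim by contradiction.

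\emph{Step 3.} Let $U$ be as in the statement. Suppose that $|U-\ell_0|\leq C\vartheta r$ in $B_r(z_0)\subset Q_1$, with $\ell_0$ affine and $|D\ell_0|\leq\vartheta$. For small $\vartheta$, iterating Step~2 gives affine functions $\ell_j$ with
\[
|U-\ell_j|\leq C'\vartheta r\mu^{3j/2}\ \text{ in }B_{r\mu^j}(z_0),\qquad|D\ell_{j+1}-D\ell_j|\leq C'\vartheta\mu^{j/2}.
\]
The iteration is legitimate because the slopes stay below $1/2$ and the $j$th rescaled function belongs to $\mathcal S(\vartheta\mu^j)$. Since $D\ell_j\to DU(z_0)$, we get $|DU(z_0)|\leq C''\vartheta$. This settles the case $B_1\subset\Pi$.

\emph{Step 4.} Let $0\in\partial\Pi$, and write $z=z'+z_\nu\nu$ with $z'\in\partial\Pi$. Let $\ell$ be the affine function of $z'$ that agrees with $U$ on $\partial\Pi\cap B_1$. Then $|\ell|,|D\ell|\leq\vartheta$ in $B_1$. For $z_0\in\partial\Pi\cap\overline{B_{1/4}}$ and $K=9d\Lambda^2$, let
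\[
\varphi=\vartheta\big(8|z'-z_0|^2+K(2z_\nu-z_\nu^2)\big)\quad\text{on }\{|z'-z_0|\leq1/2,\ 0\leq z_\nu\leq1/2\}.
\]
On the boundary of this cylinder, $|U-\ell|\leq\varphi$. At an interior maximum of $\pm(U-\ell)-\varphi$, we would have $|DU|\leq1$ and $\tr(AD^2\varphi)<-\vartheta$, against (E3). Hence $|U-\ell|\leq2K\vartheta z_\nu$ for $|z'|\leq1/4$ and $0\leq z_\nu\leq1/2$. For $z\in Q_{1/8}$, apply Step~3 in $B_{z_\nu}(z)$.
\end{proof}

The second lemma is a Hopf lemma in doubled variables.

\begin{lemma}\label{hopf}
Given $R\in(0,1/10]$ and $\theta>0$, there is $c=c(d,\Lambda,R,\theta)>0$ with the following property. Let $U$ be $c$-admissible, let $0\in\Pi$, and assume one of the following:
\begin{enumerate}
\item[(i)] $B_{5R}\subset\Pi$ and $U(-Re/4)-U(Re/4)\geq\theta$;
\item[(ii)] $\dist(0,\partial\Pi)\leq R/4$ and $\partial_eU\leq-\theta$ on $\partial\Pi\cap B_{5R}$.
\end{enumerate}
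Then $\partial_eU(0)\leq-c$.
\end{lemma}

\begin{proof}
Let $v=0$ in case (i) and $v=\nu$ in case (ii). Consider the pairs $x,y\in\overline{Q_1}$ with $x-y=t(e+\xi)$ and $t\geq0$ for which the vector
\[
Y=(Y',t-R)\in\Rr^{d+1},\qquad Y'=\tfrac12(x+y)+tv,
\]
satisfies $|Y|\leq R$. These pairs form a compact set, on which $|x|,|y|<5R$ and $|Y'|^2\leq2Rt$. Note that $Y$ is an affine function of $(x,y)$. Define
\[
\psi(Y)=e^{-\alpha|Y|^2}-e^{-\alpha R^2}\in[0,2\alpha Rt],\qquad\Xi=U(x)-U(y)-2\Lambda t|\xi|^2+\tau\psi(Y).
\]
We choose, in this order, a radius $R_1\leq R/4$ small, $\alpha$ large, and $\tau$ small. We claim that $\Xi\leq0$ if $U$ is $\tau^2$-admissible. The lemma then follows by taking $x=-y=te/2$ and letting $t\to0$, which gives $\partial_eU(0)\leq-2\tau\alpha Re^{-\alpha R^2}$.

Suppose that $\Xi$ has a positive maximum at $(x,y)$. By \eqref{cone}, $\Lambda t|\xi|^2<\tau\psi$. Hence $t>0$, $|Y|<R$, and $|\xi|^2\leq C_\alpha\tau<1/4$.

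\emph{Step 1: $|Y|\geq R_1$.} Suppose that $|Y|<R_1$. In case (ii), $\frac12(x+y)\cdot\nu<-R/2$, which is impossible in $\overline\Pi$. In case (i), $x$ and $-y$ are within $C(R_1+R|\xi|)$ of $Re/2$. Applying \eqref{cone} to $(x,Re/4)$ and to $(-Re/4,y)$, we find
\[
\Xi\leq-\theta+C(R_1+R|\xi|)^2/R+\tau<0
\]
for $R_1$ and $\tau$ small.

\emph{Step 2: $x,y\in\Pi$.} We may move $x$ toward $y$, or $y$ toward $x$, along the segment that joins them. This does not change $\xi$. The corresponding one-sided derivatives of $\Xi$ show that, at both points,
\[
DU\cdot(e+\xi)\geq2\Lambda|\xi|^2-C_\alpha\tau.
\]
On the other hand, (E2) applied to $2\xi$ gives $DU\cdot(e+\xi)\leq\frac12\partial_eU+2\Lambda|\xi|^2$. Thus $\partial_eU\geq-2C_\alpha\tau$ at $x$ and at $y$. For small $\tau$, hypothesis (i) or (ii) shows that neither point lies on $\partial\Pi$. By \eqref{cap}, $|DU|\leq1$ at both points, so (E3) applies there.

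\emph{Step 3: second-order conditions.} Translating $x$ and $y$ together, we get $|DU(x)-DU(y)|\leq2\alpha\tau|Y'|$. Hence $A_x=A(x,DU(x))$ and $A_y=A(y,DU(y))$ satisfy
\begin{equation}\label{mis}
|A_x^{1/2}-A_y^{1/2}|^2\leq C_\alpha\tau^2t.
\end{equation}
Take an orthonormal basis $(f_i)_{i=1}^d$ with $A_x^{1/2}f_1$ parallel to $x-y$. Define
\[
(k_i,l_i)=(A_x^{1/2}f_i,A_y^{1/2}f_i)\quad(1\leq i\leq d),\qquad(k_0,l_0)=(k_1,-l_1).
\]
Let $\Delta_i=k_i-l_i$, and let $Y_i$ be the derivative of $Y$ in the direction $(k_i,l_i)$. At the maximum,
\[
D^2U(x)k_i\cdot k_i-D^2U(y)l_i\cdot l_i\leq\frac{4\Lambda}t\big|\Delta_i-(\Delta_i\cdot e)(e+\xi)\big|^2-\tau D^2\psi\,Y_i\cdot Y_i.
\]
Up to an error controlled by \eqref{mis}, each $\Delta_i$ is parallel to $e+\xi$. The first term on the right is therefore at most $C_\alpha\tau^2$. Up to errors of size $C_\alpha\tau$, we have $Y_i=(k_i,0)$ for $i\geq1$ and $Y_0=2(k_1\cdot e)(v,1)$, where $|k_1\cdot e|\geq\frac12\Lambda^{-1/2}$. Thus, for small $\tau$, $\sum_i(Y\cdot Y_i)^2\geq c_2|Y|^2$, with $c_2$ depending only on $d$ and $\Lambda$.

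Sum the inequalities with weight $1/2$ for $i=0,1$ and weight $1$ otherwise. The left-hand side becomes $\tr(A_xD^2U(x))-\tr(A_yD^2U(y))\geq-2\tau^2$. Therefore,
\[
-2\tau^2\leq C_\alpha\tau^2-\tau e^{-\alpha|Y|^2}\big(2c_2\alpha^2R_1^2-C\alpha\big).
\]
This is false if $\alpha$ is large and then $\tau$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt}]
Suppose that the statement fails for $\rho=1/n$ and all $n$. Recentering at a point where the second alternative fails, and rescaling by $1/2$, we obtain $\epsilon_n$-admissible functions $U_n$ on $B_1\cap\Pi_n$ with $0\in\Pi_n$ and
\begin{equation}\label{contra}
\epsilon_n\to0,\quad U_n(0)=0,\quad\partial_eU_n(0)\to0,\quad|DU_n(z_n)|>1/2\ \text{ for some }z_n\to0.
\end{equation}
We pass to subsequences freely. We will arrange that either $\dist(0,\partial\Pi_n)$ is bounded below or $0\in\partial\Pi_n$, and that
\begin{equation}\label{quad}
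\limsup_{n\to\infty}\ \sup_{B_r\cap\Pi_n}|U_n|\leq Mr^2\quad\text{for all small }r,
\end{equation}
with $M$ independent of $r$. Lemma~\ref{flat}, applied to $U_n(r\,\cdot)/r$, then gives $|DU_n|\leq C(M+1)r$ in $B_{r/8}\cap\Pi_n$ for large $n$. For small $r$, this contradicts \eqref{contra}.

\emph{Case 1: $B_{5R}\subset\Pi_n$ for some fixed $R\in(0,1/10]$.} By Lemma~\ref{hopf}(i), $U_n(-Re/4)-U_n(Re/4)\to0$. Since $\partial_eU_n\leq0$ and $U_n(0)=0$, both terms tend to $0$. Comparing $z\in B_r$ with $\pm Re/4$ through \eqref{cone} gives \eqref{quad}.

\emph{Case 2: $\dist(0,\partial\Pi_n)\to0$.} By Lemma~\ref{hopf}(ii), the supremum of $\partial_eU_n$ over $\partial\Pi_n\cap B_{5R}$ tends to $0$ for each $R$. By a diagonal argument and a second recentering, we may assume \eqref{contra} with $0\in\partial\Pi_n$. Then $DU_n(0)\to0$ by \eqref{cap}. Thus, by (E1), $U_n\to0$ uniformly on $\partial\Pi_n\cap B_1$. Replacing $U_n$ by $-U_n(-\,\cdot)$ if necessary, we may assume that $\nu_n\to\nu$ with $s:=e\cdot\nu\geq0$.

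Suppose that $s=0$, and let $z\in B_r\cap\Pi_n$. For large $n$, the rays $z+t(e-4r\nu)$ and $z-t(e+4r\nu)$ both meet $\partial\Pi_n$ at times $t\leq1/3$. So \eqref{cone} gives $|U_n(z)|\leq6\Lambda r^2+o(1)$, which is \eqref{quad}.

Suppose that $s>0$. Let
\[
W_n(z)=U_n(z)-q_n\cdot z,\qquad q_n=DU_n(0)-\frac{\partial_eU_n(0)}{e\cdot\nu_n}\,\nu_n.
\]
Then $q_n\to0$, $W_n=0$ on $\partial\Pi_n\cap B_1$, and $\partial_eW_n=\partial_eU_n\leq0$. Following lines in the direction $-e$ to the boundary, we get $W_n\leq0$ in $B_{s/4}\cap\Pi_n$. This gives the upper bound for $U_n$ in \eqref{quad}. By \eqref{cone}, the lower bound will follow once we show that $U_n(Re/2)\to0$, where $R=s/13$.

If not, then $U_n(Re/2)\leq-\theta<0$ along a subsequence. Define norms by $|z|_n^2=t^2+|z-te|^2$, where $t=z\cdot\nu_n/(e\cdot\nu_n)$. They are uniformly equivalent to the Euclidean norm. The ellipsoid $\{|z-Re|_n\leq R\}$ lies in $B_{s/4}\cap\overline{\Pi_n}$ and has $0$ on its boundary. By \eqref{cone}, $W_n\leq-\theta/2$ on $\{|z-Re|_n\leq R_1\}$ for some fixed $R_1\in(0,R)$ and large $n$. Let $\psi=e^{-\alpha|z-Re|_n^2}-e^{-\alpha R^2}$, with $\alpha$ so large that $\mathcal M^-(D^2\psi)\geq c>0$ in the shell $R_1\leq|z-Re|_n\leq R$. For small fixed $\tau>0$, we have $W_n+\tau\psi\leq0$ on the boundary of the shell. At an interior maximum, we would have $|DU_n|\leq1$ and $-\epsilon_n\leq-c\tau$, which is false for large $n$. Hence $W_n+\tau\psi\leq0$ in the shell. This gives $\partial_eU_n(0)\leq-2\tau\alpha Re^{-\alpha R^2}$, contrary to \eqref{contra}.
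\end{proof}

\begin{corollary}\label{C1a}
There are $C>0$ and $\alpha_1\in(0,1)$ such that, in the first case of Proposition~\ref{alt}, $|DU(z)-DU(0)|\leq C|z|^{\alpha_1}$ in $Q_\rho$.
\end{corollary}

\begin{proof}
Let $r_j=\rho^{j+1}$ and $s_j=(1-\rho)^j$. It suffices to show that $DU(Q_{r_j})$ lies in a closed ball of radius $s_j$. This is clear for $j=0$. Suppose that it holds for $j$, with center $q_j$. For every unit vector $\hat e$, the function
\[
z\mapsto\frac{U(r_jz)-(q_j+s_j\hat e)\cdot r_jz}{r_js_j}
\]
is $\rho$-admissible in the direction $\hat e$. Indeed, its gradient lies in $\overline{B_1}(-\hat e)$, the inequality in (E3) for $U$ holds throughout $Q_\rho$, and $r_j\leq s_j$. If the first alternative occurs for some $\hat e$, then $DU(Q_{r_{j+1}})$ lies in a ball of radius $s_j/2\leq s_{j+1}$. Otherwise, $(DU-q_j)\cdot\hat e\leq s_{j+1}$ in $Q_{r_{j+1}}$ for all $\hat e$.
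\end{proof}

\section{A H\"older estimate for the regularized problem}\label{S5}

We keep the notation $\beta,\kappa,w$ of Section~\ref{S3}, and write $w_+=\max\{w,0\}$. Here, the \emph{data} are $\Omega,H,\phi,h$, and a bound $L$ for $\|u\|_{C^1(\overline\Omega)}$.

\begin{proposition}\label{holder}
Let $H$ satisfy Assumptions~\ref{A1} and~\ref{A2}, and let $(m,u)$ solve Problem~\ref{RP}. There is a positive number $\bar w\geq\max w$, depending only on the data, with the following property. If $\Gamma\geq1$, $\delta_*>0$, and
\begin{equation}\label{kap}
\beta(\bar w)\geq\Gamma^{-1},\qquad\Gamma^{-1}\leq s\kappa(s)\leq\Gamma\ \text{ and }\ s^2|\kappa'(s)|\leq\Gamma\quad\text{for }s\in[\delta_*,\bar w],
\end{equation}
then
\[
|w_+(x)-w_+(y)|\leq C|x-y|^\alpha+2\delta_*\quad\text{for all }x,y\in\overline\Omega.
\]
The constants $C$ and $\alpha\in(0,1)$ depend only on the data and $\Gamma$, and not on $\delta_*$.
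\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Fix a point of $\overline\Omega$. Choose coordinates $\Psi$, with uniform bounds, that send this point to $0$ and a neighborhood of it in $\Omega$ onto $Q_R=B_R\cap\Pi$. Here, $\Pi$ is as in Section~\ref{S4}, and $R$ depends only on $\Omega$. In these coordinates, replace $u$ by $u-h$ and $H(x,p)$ by $h+H(x,Dh+D\Psi^Tp)$. This leaves $w$ unchanged, and the Jacobian of $\Psi$ contributes only a bounded term to \eqref{ell}. Keeping the same letters, we have $u=0$ on $\partial\Pi\cap B_R$ and
\begin{equation}\label{loc}
|\tr(aD^2u)|\leq C\big(1+1/\beta(w)+\kappa(w)\big),\qquad a=D^2_{pp}H+\kappa(w)\,b\otimes b.
\end{equation}
All momenta below lie in a fixed bounded set, on which $H$ is uniformly convex and bounded in $C^3$. Since $w_+$ is bounded, it suffices to estimate $|w_+(x)-w_+(0)|$ for small $|x|$.

\emph{Step 2: levels and tubes.} Let $H_0(p)=u(0)+H(0,p)$, $\underline\mu=\min H_0$, and $\mu=\max\{\underline\mu,0\}$. Fix $\delta_0\geq1$, depending only on the data, such that $H_0(Du)\leq\delta_0$ in $Q_R$. Take $\bar w\geq\mu+2\delta_0$. For parameters $\lambda\in(1/2,1)$ and $\tau,r_0\in(0,1)$ to be chosen, define
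\[
\delta_k=\lambda^k\delta_0,\qquad r_k=\tau^kr_0,\qquad s_k=\mu+\delta_k,\qquad K_k=\{H_0\leq s_k\},\qquad n_k=\Big(\frac{s_k-\underline\mu}{\delta_k}\Big)^{1/2}.
\]
Then $1\leq n_k\leq C\delta_k^{-1/2}$ and $n_{k+1}\leq2n_k$. By the definition of $\mu$ and by uniform convexity,
\begin{equation}\label{nk}
\text{either }n_k=1\text{ or }s_k=\delta_k,\qquad\text{and}\qquad|DH_0|\asymp n_k\sqrt{\delta_k}\ \text{ on }\partial K_k.
\end{equation}
For a unit vector $e$, let $N_{k,e}=I+(n_k-1)\,e\otimes e$, and define the tube $T_k(e)=r_kN_{k,e}B_1$. We will take $\tau\leq\lambda^{\Gamma+1}$. Then $r_k\delta_k^{-\Gamma-1}\leq r_0$, and $T_k(e)\subset B_R$ for small $r_0$. Our induction hypothesis is
\begin{equation}\tag{$I_k$}
Du\cdot e\leq\max_{p\in K_k}p\cdot e\quad\text{in }T_k(e)\cap\Pi,\ \text{ for every unit vector }e.
\end{equation}
It holds for $k=0$.

\emph{Step 3: rescaling.} Assume $(I_k)$ and $\delta_k\geq2\delta_*$, and fix $e$. Write $\delta,s,n,N$ for $\delta_k,s_k,n_k,N_{k,e}$, and let $r=r_k/2$. Let $p$ be the point of $\partial K_k$ with outer normal $e$. For a small constant $c_*$, put
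\[
x=rNz,\qquad U(z)=\frac{u(x)-p\cdot x}{c_*r\sqrt\delta},\qquad\text{so that}\qquad Du=p+c_*\sqrt\delta\,N^{-1}DU.
\]
We claim that $U$ is $Cr_0$-admissible on $B_1\cap(rN)^{-1}\Pi$ when $r_0$ is small, where $C$ and $\Lambda$ depend only on the data and $\Gamma$. Condition (E1) is clear.

To check (E2), let $v=N(e+\xi)=ne+\xi$. For $z=z_ee+z'\in B_1$ with $z'\perp e$, we have $x=rz_ev+r(z'-z_e\xi)$. So $x$ lies within $\sqrt2\,r$ of the line $\Rr v$, and $|x|\leq rn$. Since $3r^2<r_k^2$, it follows that $x\in T_k(v/|v|)$. Next, for $p'\in K_k$, uniform convexity gives
\[
0\geq H_0(p')-H_0(p)\geq|DH_0(p)|\,e\cdot(p'-p)+c|p'-p|^2.
\]
By \eqref{nk}, $ne\cdot(p'-p)\leq-c|p'-p|^2/\sqrt\delta$. Using $(I_k)$ in the direction $v/|v|$, we conclude that
\[
c_*\sqrt\delta\,DU\cdot(e+\xi)=(Du-p)\cdot v\leq\max_{p'\in K_k}\Big(|\xi||p'-p|-\frac{c|p'-p|^2}{\sqrt\delta}\Big)\leq C\sqrt\delta\,|\xi|^2.
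\]

To check (E3), let $|q|\leq1$ and $P=p+c_*\sqrt\delta\,N^{-1}q$. Define
\begin{gather*}
\omega(z,q)=u(x)+H(x,P),\qquad\mathbf b(z,q)=\delta^{-1/2}N^{-1}D_pH(x,P),\\
A(z,q)=N^{-1}D^2_{pp}H(x,P)N^{-1}+\delta\kappa(\omega)\,\mathbf b\otimes\mathbf b,
\end{gather*}
and extend $A$ to all $q$ by projecting onto the closed unit ball. We have $\omega(0,0)=s$ and, by \eqref{nk}, $\mathbf b(0,0)=b_0e$ with $b_0\asymp1$. Differentiation gives
\[
|D_q\mathbf b|\leq Cc_*,\qquad|D_z\mathbf b|\leq Cr\delta^{-1},\qquad D_q\omega=c_*\delta\,\mathbf b,\qquad|D_z\omega|\leq Cr\delta^{-1/2}.
\]
Thus, if $c_*$ and $r_0$ are small in terms of the data,
\begin{equation}\label{close}
|\mathbf b-b_0e|\leq b_0/4,\qquad|\omega-s|\leq\delta/2.
\end{equation}
In particular, $\omega\in[\delta_*,\bar w]$. By \eqref{kap}, $\delta\kappa(\omega)\asymp\delta/s\leq1$ and $|\kappa'(\omega)|\leq C\delta^{-2}$. Hence
\[
|A|+|D_qA|\leq C,\qquad|D_zA|\leq Cr\delta^{-3/2}\leq Cr_0.
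\]
If $n=1$, the first term of $A$ is uniformly positive. Otherwise, $s=\delta$. Then, for $\zeta\in\Rr^d$ with component $\zeta'$ orthogonal to $e$, \eqref{close} gives
\[
A\zeta\cdot\zeta\geq c\big(|\zeta'|^2+(\mathbf b\cdot\zeta)^2\big)\geq c'|\zeta|^2.
\]
Finally, where $|DU|\leq1$, we have $w=\omega(z,DU)\geq\delta/2$. Integrating $\kappa(t)\leq\Gamma/t$ from $w$ to $\bar w$ gives $\beta(w)\geq c\delta^\Gamma$. By \eqref{loc},
\[
|\tr(A(z,DU)D^2U)|=\frac r{c_*\sqrt\delta}\,|\tr(aD^2u)|\leq Cr\delta^{-\Gamma-1/2}\leq Cr_0.
\]
This proves the claim.

\emph{Step 4: the induction.} Let $\rho$ be given by Proposition~\ref{alt}, and fix $r_0$ so small that $U$ is $\rho$-admissible. Suppose that the second alternative holds. Then, in $\rho rNB_1\cap\Pi$,
\[
Du\cdot e\leq P\cdot e,\qquad\text{where }P=p-c_*\rho\sqrt\delta\,e/n.
\]
By \eqref{close} and the formula for $D_q\omega$, $H_0(P)=\omega(0,-\rho e)\leq s-c\rho\delta$. Fix $\lambda$ with $1-\lambda\leq c\rho$, so that $P\in K_{k+1}$. Fix also $\tau=\min\{\rho/4,\lambda^{\Gamma+1}\}$, so that $T_{k+1}(e)\subset\rho rNB_1$. We conclude that $(I_{k+1})$ holds whenever the second alternative occurs for every $e$.

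\emph{Step 5: conclusion.} Let $k$ be the first index at which either $\delta_k<2\delta_*$ or the first alternative occurs for some $e$. Then $(I_j)$ holds for all $j\leq k$. Every tube $T_j(e)$ contains $B_{r_j}$, so $Du\in K_j$ in $Q_{r_j}$. It follows that $\mu-C|x|\leq w_+(x)\leq\mu+\delta_j+C|x|$ there, and hence
\begin{equation}\label{oscj}
|w_+(x)-w_+(0)|\leq\delta_j+C|x|\quad\text{in }Q_{r_j},\ j\leq k.
\end{equation}
We have $\delta_j=Cr_j^{\alpha_2}$ with $\alpha_2=\log\lambda/\log\tau\in(0,1)$. Thus \eqref{oscj} gives the bound $C|x|^{\alpha_2}$ for $\rho r_k/2\leq|x|<r_0$.

Now let $|x|<\rho r_k/2$. If $\delta_k<2\delta_*$, then \eqref{oscj} gives the bound $2\delta_*+C|x|$. Otherwise, Corollary~\ref{C1a} and the formula for $D_q\omega$ give
\[
|w(x)-w(0)|\leq C\delta_k(|x|/r_k)^{\alpha_1}+C|x|\leq C|x|^\alpha,\qquad\alpha=\min\{\alpha_1,\alpha_2\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}

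We use the following form of the Leray--Schauder theorem \cite[Theorem~13.8]{GT}. Suppose that the domain, $h$, and the coefficients $a(x,u,Du)$ and $f(x,u,Du)$ are smooth, and that $a$ is positive definite. If the $C^{2,\alpha}(\overline\Omega)$ solutions of \eqref{ell} are bounded in $C^1(\overline\Omega)$ uniformly in $\theta\in[0,1]$, then \eqref{ell} with $\theta=1$ has a solution in $C^{2,\alpha}(\overline\Omega)$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Since $\beta$ is smooth and positive on $\Rr$, the coefficients of \eqref{ell} are smooth. Proposition~\ref{lip} supplies the uniform bound. We obtain a solution $u$, which is smooth by Schauder theory, and we set $m=\beta(w)$. By \eqref{LLineq} with $G$ in place of $g$, two solutions have the same density. At an interior extremum of $u_1-u_2$, the first equation gives $u_1=u_2$. Hence the value functions agree as well.
\end{proof}

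\section{Proof of Theorem~\ref{T1}}\label{S7}

Let $g_n(m)=g(m)+\frac1n\log m$. This is an admissible choice of $G$ in Problem~\ref{RP}, and $g_n(1)=g(1)$. To identify the limit as $n\to\infty$, we use the truncation device of \cite{BM} to apply Minty's argument pointwise.

\begin{lemma}\label{limit}
Suppose that Assumption~\ref{A1} holds. Let $H_n$ satisfy Assumption~\ref{A1} uniformly in $n$, and Assumption~\ref{A2} with constants that may depend on $n$. Assume that $H_n\to H$ and $D_pH_n\to D_pH$ uniformly on compact subsets of $\overline\Omega\times\Rr^d$. Let $(m_n,u_n)$ solve Problem~\ref{RP} for $H_n$ and $g_n$. Then a subsequence converges weakly in $L^1(\Omega)\times W^{1,\gamma}(\Omega)$ to a pair that is a weak and a strong solution of Problem~\ref{OP}.
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} Let $b_n=D_pH_n(x,Du_n)$ and $j_n=m_nb_n$. Testing the transport equation with $u_n-h$ and using the first equation, we get
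\[
\int_\Omega\big[m_ng_n(m_n)+m_n\big(b_n\cdot Du_n-H_n(x,Du_n)\big)\big]\dx=\int_\Omega\big[m_nh+j_n\cdot Dh+\phi(u_n-h)\big]\dx.
\]
The first equation also gives $u_n\leq g_n(m_n)+C$. Moreover, uniformly in $n$ and for every $\delta>0$,
\[
mg_n(m)\geq mg_n(m)_+-C,\qquad m+g_n(m)_+\leq\delta\,mg_n(m)_++C_\delta.
\]
Together with \eqref{growth} and Young's inequality, these bounds yield
\[
\int_\Omega\big[(1+m_n)g_n(m_n)_++m_n+m_n|Du_n|^\gamma\big]\dx\leq C.
\]
Integrating the first equation, we find $\int_\Omega|Du_n|^\gamma\dx\leq C+C\|u_n\|_{L^1}$. By Poincar\'e's inequality, $u_n$ is bounded in $W^{1,\gamma}(\Omega)$. Since $g\to\infty$, the $m_n$ are equi-integrable. So are the $j_n$, because $|j_n|\leq Cm_n^{1/\gamma}(m_n\langle Du_n\rangle^\gamma)^{1-1/\gamma}$. Along a subsequence, $m_n\rightharpoonup m$ and $j_n\rightharpoonup j$ in $L^1$, and $u_n\to u$ a.e.\ and weakly in $W^{1,\gamma}$. Clearly, $m\geq0$, $u=h$ on $\partial\Omega$, and $m-\div j=\phi$.

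\emph{Step 2: the limit is a weak solution.} By \eqref{mono} and the first equation, for all $\eta>0$ and $p\in\Rr^d$,
\begin{equation}\label{Mn}
\big(g_n(\eta)-u_n-H_n(x,p)\big)(\eta-m_n)+\big(\eta D_pH_n(x,p)-j_n\big)\cdot(p-Du_n)\geq0.
\end{equation}
Let $(\eta,v)$ be a test pair with $\inf\eta>0$. Take $p=Dv$ in \eqref{Mn}, integrate, and add the transport equation tested with $v-u_n$. This gives (D1) for $(m_n,u_n)$, $g_n$, and $H_n$. That inequality is affine in $(m_n,u_n)$, so it passes to the limit. For general $\eta\geq0$, use $\eta+s$ and let $s\downarrow0$.

\emph{Step 3: the limit is a strong solution.} Fix $v\in C^1(\Rr^d)$, $0\leq\zeta\in C_c^\infty(\Omega)$, $\eta>0$, and $p\in\Rr^d$. Choose $\delta>0$ such that $\{|u-v|=\delta\}$ is a null set, and let $E_n=\{|u_n-v|<\delta\}$. Test the transport equation with $\zeta$ times the truncation of $u_n-v$ at $\pm\delta$. This gives
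\[
\int_{E_n}\zeta\,j_n\cdot(Du_n-Dv)\dx\leq C_\zeta\,\delta.
\]
Multiply \eqref{Mn} by $\zeta$, integrate over $E_n$, and use this bound:
\[
\int_{E_n}\zeta\Big[\big(g_n(\eta)-u_n-H_n(x,p)\big)(\eta-m_n)+\eta D_pH_n(x,p)\cdot(p-Du_n)-j_n\cdot(p-Dv)\Big]\dx\geq-C_\zeta\,\delta.
\]
The functions $1_{E_n}$ and $u_n1_{E_n}$ are bounded and converge a.e., so we may let $n\to\infty$. Then let $\delta\to0$. Since $\zeta$ is arbitrary and $Du=Dv$ a.e.\ in $\{u=v\}$, we obtain
\begin{equation}\label{Mlim}
\big(g(\eta)-u-H(x,p)\big)(\eta-m)+\big(\eta D_pH(x,p)-j\big)\cdot(p-Du)\geq0
\end{equation}
a.e.\ in $\{u=v\}$. A Sobolev function agrees with a $C^1$ function outside a set of arbitrarily small measure \cite[Section~6.6]{EG}. Hence, by density and continuity in $(\eta,p)$, for a.e.\ $x\in\Omega$, \eqref{Mlim} holds for all $\eta\geq0$ and all $p$.

Taking $p=Du$ and letting $\eta\to m$ from each admissible side, we get the Hamilton--Jacobi conditions in (D2). Taking $\eta=m$ and $p=Du+sq$ with $s\downarrow0$, we get $j=mD_pH(x,Du)$.
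\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\chi$ be a smooth convex function with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$. Choose $K\geq1$ with $H\leq(K-1)\langle p\rangle^\gamma$, and set
\[
H_n=H+\chi\big(K\langle p\rangle^\gamma-n-H\big)+\tfrac1n\langle p\rangle^\gamma.
\]
The map $(s,t)\mapsto s+\chi(t-s)$ is convex and nondecreasing in each variable, so $H_n-\frac1n\langle p\rangle^\gamma$ is convex in $p$. We have $H\leq H_n\leq C\langle p\rangle^\gamma$. For fixed $n$ and large $|p|$, $H_n=(K+\frac1n)\langle p\rangle^\gamma-n$. On each compact set, $H_n=H+\frac1n\langle p\rangle^\gamma$ for large $n$. Thus Lemma~\ref{limit} applies and proves the first statement.

Under Assumption~\ref{A2}, take $H_n=H$ instead. By Theorem~\ref{T3}, $u_n$ is bounded in $C^1(\overline\Omega)$. Then $g_n(m_n)\leq C$, and so $m_n\leq C$. These bounds pass to the limit.
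\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S8}

Subtracting a constant from both $g$ and $H$, we assume that $g(0)=0$. Let $\beta=g^{-1}$ on $[0,\infty)$, extended by $0$ to negative arguments. Let $\beta_n=g_n^{-1}$, and let $(m_n,u_n)$ solve Problem~\ref{RP} for $H$ and $g_n$. By the proof of Theorem~\ref{T1}, a subsequence converges to a strong solution $(m,u_0)\in L^\infty(\Omega)\times W^{1,\infty}(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Step 1: continuity of $m$.} Fix $\delta_*\in(0,\bar w)$. By Assumption~\ref{A3}, $\beta$ satisfies \eqref{kap} with some constant $\Gamma=\Gamma(\delta_*)$, and $\beta_n\to\beta$ in $C^2([\delta_*,\bar w])$. So $\beta_n$ satisfies \eqref{kap} with $2\Gamma$ for large $n$. Since $\delta_*$ is arbitrary, Proposition~\ref{holder} shows that the bounded continuous functions $g_n(m_n)_+$ are equicontinuous. Along a subsequence, they converge uniformly to some $w\in C(\overline\Omega)$. The monotone functions $\beta_n$ converge to $\beta$ uniformly on $(-\infty,\bar w]$. Hence $m_n\to\beta(w)$ uniformly, and $m=\beta(w)\in C(\overline\Omega)$.

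Near a point of $\overline\Omega$ where $m>0$, the equations \eqref{ell} for $u_n$ are uniformly elliptic, with coefficients whose derivatives are bounded uniformly in $n$. The gradients $Du_n$ are bounded. The classical interior and boundary H\"older gradient estimates and Schauder theory \cite[Chapters~13 and~6]{GT} show that $u_0$ and $m$ are smooth there.

\emph{Step 2: proof of (iii).} At $s=g(m)$, the function $\kappa=\beta'/\beta$ satisfies
\[
\kappa(s)=\frac1{mg'(m)},\qquad\kappa'(s)=-\kappa(s)^2\Big(1+\frac{mg''(m)}{g'(m)}\Big).
\]
Under Assumption~\ref{A4}, we can therefore take $\Gamma$ independent of $\delta_*$. Letting $n\to\infty$ and then $\delta_*\to0$ in Proposition~\ref{holder}, we find that $w$ is H\"older continuous. Integrating $\kappa(s)\geq1/(\Gamma s)$ gives $\beta(s)\leq Cs^{1/\Gamma}$, and so $\beta'(s)\leq Cs^{1/\Gamma-1}$ on $(0,\bar w]$. Thus $\beta$ is H\"older continuous, and so is $m=\beta(w)$.

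\emph{Step 3: the viscosity solution.} As in \cite{GU}, we select a maximal subsolution. Let $\mathcal U$ be the set of Lipschitz functions $v$ with $v=h$ on $\partial\Omega$ and $v+H(x,Dv)\leq g(m)$ a.e. Because $H$ is convex in $p$ and $g(m)$ is continuous, these are exactly the Lipschitz viscosity subsolutions with boundary values $h$; see \cite{BC} for this fact, Perron's method, and the comparison principle. The set $\mathcal U$ contains $u_0$ and is closed under maxima. Its members that lie above $u_0$ are equi-Lipschitz, by coercivity. Hence $u=\sup\mathcal U$ belongs to $\mathcal U$, and by Perron's method it solves $u+H(x,Du)=g(m)$ in the viscosity sense.

Let $\tilde u\in\mathcal U$ be such that $(m,\tilde u)$ is a strong solution. Testing its transport equation with $u-\tilde u\geq0$ and using convexity, we get
\begin{align*}
0\leq\int_\Omega\phi(u-\tilde u)\dx&=\int_\Omega m\big[u-\tilde u+D_pH(x,D\tilde u)\cdot(Du-D\tilde u)\big]\dx\\
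&\leq\int_\Omega m\big[u+H(x,Du)-g(m)\big]\dx\leq0.
\end{align*}
So equality holds throughout. By strict convexity, $Du=D\tilde u$ and $u+H(x,Du)=g(m)$ a.e.\ in $\{m>0\}$. Therefore,
\begin{equation}\label{coinc}
\tilde u=u\quad\text{in }\{m>0\}.
\end{equation}
Taking $\tilde u=u_0$, we see that $(m,u)$ is a viscosity solution and that (i) holds.

Any other viscosity solution has a Lipschitz value function, by coercivity. By \eqref{LLineq}, its density is $m$. By the comparison principle, its value function is $u$.

\emph{Step 4: proof of (ii).} Let $(\tilde m,\tilde u)$ be a weak solution, and let $f\in C^\infty(\overline\Omega)$. For $s\in(0,1)$, Theorem~\ref{T1} gives strong solutions $(m_s,u_s)$ for the Hamiltonian $H+sf$. By its proof, they are bounded in $L^\infty\times W^{1,\infty}$ uniformly in $s$. By \eqref{LLineq},
\[
\int_\Omega\big(g(m_s)-g(m)\big)(m_s-m)\dx\leq Cs.
\]
Since $g$ is strictly increasing, $m_s\to m$ in $L^1(\Omega)$ as $s\to0$.

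Use $(m_s,u_s)$ as a test pair in (D1) for $(\tilde m,\tilde u)$. The last two terms cancel by the transport equation for $(m_s,u_s)$. The function $g(m_s)-u_s-H(x,Du_s)-sf$ is nonnegative and vanishes where $m_s>0$. Hence
\[
0\leq\int_\Omega\big(g(m_s)-u_s-H(x,Du_s)\big)(m_s-\tilde m)\dx\leq s\int_\Omega f(m_s-\tilde m)\dx.
\]
Dividing by $s$ and letting $s\to0$, we obtain $\int_\Omega f(m-\tilde m)\dx\geq0$ for every $f$. Thus $\tilde m=m$.

Now that $\tilde m$ is bounded, (D1) extends by density and \eqref{growth} to all $v\in h+W_0^{1,\gamma}(\Omega)$. Taking $v=\tilde u$ and $\eta$ arbitrary gives the Hamilton--Jacobi conditions in (D2). Taking $\eta=m$ and $v=\tilde u+s\varphi$, with $\varphi\in C_c^\infty(\Omega)$ and $s\downarrow0$, gives the transport equation. So $(m,\tilde u)$ is a strong solution. In particular, $|D\tilde u|^\gamma\leq C(1+|\tilde u|)$, and finitely many applications of the Sobolev embedding show that $\tilde u$ is Lipschitz. Therefore $\tilde u\in\mathcal U$, so $\tilde u\leq u$, and \eqref{coinc} applies.
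\end{proof}

\section{Examples}\label{S9}

The first example shows that, in Theorem~\ref{T2}, $u$ need not be $C^1$ and $m$ need not be Lipschitz.

\begin{example}\label{ex1}
Let $d=1$, $H=p^2/2$, $g(m)=m$, and $\phi=1$. Where $m>0$, the system reads
\[
u'=p,\qquad(m+p^2)\,p'=m-1-p^2,\qquad m=u+p^2/2.
\]
Solve it for small $x\geq0$ with $(u,p)(0)=(-1/2,-1)$. Then $m(0)=0$ and $m'(0)=1$. Extend $u$ and $m$ evenly. The flux $mu'$ is continuous, and the corner of $u$ at $0$ is concave. So we obtain the viscosity solution on a small interval, with constant $h$, and $u\notin C^1$.

Alternatively, take $p$ as the independent variable, and solve the regular system
\[
\frac{dx}{dp}=\frac{m+p^2}{m-1-p^2},\qquad\frac{du}{dp}=p\,\frac{dx}{dp},\qquad x=u=0\ \text{ at }p=0.
\]
Then $x=-p^3/2+O(p^5)$ and $m=p^2/2+O(p^4)$. This gives the viscosity solution on a small symmetric interval, with $m\asymp|x|^{2/3}$. Hence $\alpha$ cannot exceed $2/3$ for these data.
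\end{example}

The second example shows that the derivative bounds in Assumption~\ref{A2} cannot be discarded, even if $H$ is uniformly convex.

\begin{example}\label{ex2}
Let $\Omega=B_{1/4}\subset\Rr^2$, $\gamma=2$, $g(m)=m$, and $\phi=1/|\Omega|$. In polar coordinates, set
\[
u=r^{3/4}\cos\theta,\qquad m=r^{-1/2},\qquad\psi=r^{1/4}\sin\theta,\qquad j=K(\psi_{x_2},-\psi_{x_1})+\big(\tfrac23m-\tfrac12\phi\big)x.
\]
Then $m-\div j=\phi$ in the sense of distributions, and $u$ is smooth on $\partial\Omega$. Let $P=Du$, $k=m-u-|P|^2/2$, and $n=j/m-P$. We have $|P|^2\leq m$, $m/4\leq k\leq5m/4$, and $|n|\leq C_Km^{1/2}$. Moreover,
\[
(\psi_{x_2},-\psi_{x_1})\cdot P=r^{-1}\big(\tfrac34\cos^2\theta+\tfrac14\sin^2\theta\big),
\]
so we can fix $K$ such that $n\cdot P\geq4m$. With $\chi$ as in Section~\ref{S7}, define
\[
H(x,p)=\frac{|p|^2}2+k\,\chi\Big(1+\frac{n\cdot(p-P)}k\Big).
\]
The last term is convex and nonnegative. It vanishes when $|p|\leq m^{1/2}/C_K$, and is at most $C|p|^2$ otherwise. Hence $H$ extends smoothly to $\overline\Omega\times\Rr^2$, satisfies Assumption~\ref{A1}, and has $D^2_{pp}H\geq I$. By \eqref{growth} and \eqref{mono}, all the hypotheses of \cite{FGT} hold.

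By construction, $H(x,Du)=m-u$ and $mD_pH(x,Du)=j$. So $(m,u)$ is a strong solution with $m\in L^2$, $u\in W^{1,4}$, and $j\in L^{4/3}$. A strong solution with bounded density would have a Lipschitz value function, as at the end of Section~\ref{S8}. Then \eqref{LLineq} would apply and force its density to equal $r^{-1/2}$. Thus no strong solution has a bounded density.
\end{example}

\end{document}
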